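\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Sharp uniqueness for the biharmonic heat equation]{Sharp uniqueness theorems for the biharmonic heat equation on complete Riemannian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that bounded solutions of the biharmonic heat equation are determined by their initial data on every complete Riemannian manifold that passes Grigor'yan's volume test for the ordinary heat equation. There is no curvature assumption, and the volume may grow like $e^{r^2}$, although scaling suggests the limit $e^{r^{4/3}}$. We also find the optimal uniqueness class for unbounded solutions, and the sharp volume test for $\partial_tu+(-\Delta)^mu=0$ for every $m\ge2$. The test suggested by scaling is sharp exactly when $m\geq4$. For $m=2$, the exponent $4/3$ is instead the threshold for the conservation law.
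\end{abstract}

\maketitle

\section{Introduction}

Uniqueness for the heat equation on a complete Riemannian manifold is controlled by the growth of the volume $V(r)$ of large balls. Improving on a theorem of Karp and Li \cite{KL}, Grigor'yan \cite{G1987} showed that bounded solutions are determined by their initial data whenever
\[
\int^\infty\frac{r\,dr}{\log V(r)}=\infty,
\]
and this test is sharp. In this article we find the corresponding tests for the biharmonic heat equation
\begin{equation}\label{bi}
\partial_tu+\Delta^2u=0,
\end{equation}
and more generally for
\begin{equation}\label{poly}
\partial_tu+(-\Delta)^mu=0,\qquad m\ge2.
\end{equation}

On $\R^n$, the bound $|u|\le e^{\Theta(|x|)}$ defines a uniqueness class for \eqref{poly} under T\"acklind's condition $\int^\infty(r/\Theta(r))^{2m-1}dr=\infty$; see \cite{Ta,Zo}, and \cite{SW} for a different kind of criterion. For \eqref{bi} the critical growth is therefore $e^{|x|^{4/3}}$. On complete manifolds, F. He \cite{He} proved uniqueness for \eqref{bi} in the corresponding $L^2$ class, assuming $Ric\ge-K(r)$ with $K$ nondecreasing and $\int^\infty K^{-3/2}dr=\infty$. For bounded solutions his theorem allows roughly $Ric\ge-r^{2/3}$ and $V(r)\le e^{r^{4/3}}$. To our knowledge it is the best result available. The Ricci bound is used to control the Laplacian of cut-off functions, and such a bound is also assumed in the recent work \cite{McW} on ancient solutions.

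One might expect that the curvature assumption can be dropped and that $4/3$ is then optimal. For bounded solutions the first expectation is correct and the second is not.

Unless stated otherwise, $M$ is a complete connected noncompact Riemannian manifold of dimension $n$ without boundary. We fix $o\in M$ and write
\[
r(x)=d(o,x),\quad B_r=B(o,r),\quad V(r)=\Vol B_r,\quad L(r)=\log(e+V(r)).
\]
A \emph{null solution} is a smooth solution on $M\times(0,T)$, $T<\infty$, such that $u(t)=u(\cdot,t)$ tends to $0$ in the sense of distributions as $t\to0$. The letter $\Theta$ always denotes a nondecreasing function from $[1,\infty)$ to $[1,\infty)$.

\begin{thm}\label{thm bounded}
Suppose that
\begin{equation}\label{tests}
\begin{aligned}
&\int_1^\infty\frac{r}{L(r)}\,dr=\infty&&\text{if }m=2,\\
&\int_1^\infty\frac{r^2}{L(r)^{5/2}}\,dr=\infty&&\text{if }m=3,\\
&\int_1^\infty\Big(\frac{r}{L(r)}\Big)^{2m-1}dr=\infty&&\text{if }m\ge4.
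\end{aligned}
\end{equation}
Then every bounded null solution of \eqref{poly} vanishes identically.
\end{thm}

All of these tests are sharp (Theorem \ref{thm sharp}). Thus the fourth order equation has exactly the same test as the heat equation. The sixth order equation allows $L(r)=r^{6/5}(\log r)^{2/5}$, whereas T\"acklind's condition allows only the power $1/5$ of the logarithm.

The case $m=2$ is part of a general criterion which balances the growth of the solution against the growth of the volume.

\begin{thm}\label{thm class}
Suppose that
\begin{equation}\label{sigma test}
\int_1^\infty\frac{\sigma(a)^2}{a^2}\,da=\infty,\qquad\text{where}\quad
\sigma(a)=\int_{\{r\ge1:\ \Theta(r)\le a\}}\frac{r\,dr}{a+L(r)}.
\end{equation}
Then every null solution of \eqref{bi} satisfying
\begin{equation}\label{class}
|u|\le e^{\Theta(r)}\quad\text{on }B_r\times(0,T),\qquad r\ge1,
\end{equation}
vanishes identically.
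\end{thm}

\begin{rem}
If $L(r)\le Cr^\nu$, then \eqref{sigma test} holds, for any $C'\geq1$, with
\[
\Theta(r)=\begin{cases}
C'r^{4/3},&\nu\le4/3,\\
C'r^{4-2\nu},&4/3\le\nu<2,\\
C'\log^2(e+r),&\nu=2.
\end{cases}
\]
By Theorem \ref{thm sharp}, none of these exponents can be increased.
\end{rem}

The same proof extends P. Li's $L^1$ uniqueness theorem \cite{Li} to fourth order, with his curvature hypothesis unchanged.

\begin{cor}\label{cor Li}
Suppose that $Ric\ge-K(1+r^2)$ for a constant $K$, and let $1\le p\le\infty$. Then every null solution of \eqref{bi} with $\sup_t\norm{u(t)}_{L^p(M)}<\infty$ vanishes identically.
\end{cor}

We also remove the curvature assumption from the uniqueness theorem of \cite{He}, and extend that theorem to all orders.

\begin{thm}\label{thm L2}
Let $u$ be a null solution of \eqref{poly}. Suppose that for some $N\ge0$,
\[
\int_0^Tt^N\int_{B_r}|u|^2\le e^{\Theta(r)}\quad(r\ge1),\qquad \int_1^\infty\Big(\frac r{\Theta(r)}\Big)^{2m-1}dr=\infty.
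\]
Then $u\equiv0$.
\end{thm}

We turn to sharpness. By a \emph{model} we mean $\R^n$, $n\ge2$, with a complete metric that is rotationally symmetric about $o$ and for which the area $A(r)$ of $\partial B_r$ is nondecreasing. We put $h=A'/A=\Delta r\ge0$. Any smooth positive function can be prescribed as $h$ for large $r$. The condition
\begin{equation}\label{regular}
L(r)\le Cr(1+h(r)),\qquad r\ge1,
\end{equation}
holds if $h$ is bounded at infinity, as on Euclidean and hyperbolic space. It also holds if $h$ is nondecreasing for large $r$.

\begin{thm}\label{thm sharp}
Let $M$ be a model and $T>0$.

(i) If \eqref{regular} holds and \eqref{sigma test} fails, then \eqref{bi} has a nonzero null solution satisfying \eqref{class}.

(ii) Suppose that $h'\ge0$ for large $r$, and if $m\ge3$, also that $h'\le1$ for large $r$. If \eqref{tests} fails, then \eqref{poly} has a nonzero bounded null solution.
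\end{thm}

The exponent $4/3$ does govern the biharmonic heat kernel $b(x,y,t)$, that is, the kernel of $e^{-t\Delta^2}$ on $L^2(M)$. The conservation law below was proved in \cite{He} for manifolds with Ricci curvature bounded below and noncollapsed unit balls.

\begin{thm}\label{thm conservation}
(i) Suppose that $L(r)=o(r^{4/3})$. Then for all $x\in M$ and $t,T>0$,
\[
\sup_{0<s\le T}\int_{M\setminus B(x,2)}|b(x,y,s)|\,dy<\infty,\qquad \int_Mb(x,y,t)\,dy=1.
\]

(ii) Let $M$ be a model with $0\le h'\le1$ for large $r$ and $\int^\infty h^{-3}dr<\infty$. Then
\[
\int_0^T\int_{M\setminus B_2}|b(o,y,t)|\,dy\,dt=\infty\qquad\text{for all }T>0.
\]
Moreover, for every $\mu\ge1$, equation \eqref{bi} has a solution $e^{\mu^2t}v(x)$ with $v$ bounded and nonzero. Hence no estimate $\norm{u(t)}_\infty\le C(t)\norm{u(0)}_\infty$ holds for bounded solutions at any time $t>0$.
\end{thm}

Part (ii) applies to $h=r^{\nu-1}$, for which $L(r)\asymp r^\nu$, whenever $4/3<\nu\le2$. So Theorem \ref{thm bounded} gives uniqueness in a range where the Cauchy problem can be ill posed in $L^\infty$. Part (ii) is also an obstruction to the uniform $L^\infty$ estimates studied in \cite{He}. We do not give new sufficient conditions for those estimates.

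There is a simple reason why the order four is special. Let $P_s=e^{s\Delta}$ be the heat semigroup. If $u$ solves \eqref{bi}, then formally $w(s,t)=(P_su(t))(x)$ solves the \emph{backward} heat equation $\partial_tw+\partial_s^2w=0$ on the half-line $s>0$. That equation has uniqueness without any boundary condition at $s=0$; see \cite{MZ,ESS}. The difficulty lies in commuting $P_s$ with $\Delta^2$. Stochastic completeness is enough if $\Delta u$ is bounded as well as $u$ (Proposition \ref{prop sc}). It is not enough in general: in the Appendix we construct a complete, stochastically complete manifold with a nonzero bounded null solution of \eqref{bi}.

Our proofs never estimate derivatives of $u$. In Section 2 we build compactly supported approximate heat flows, combining the finite propagation speed method of \cite{CGT} with the time steps of \cite{G1987}. In Section 3 we reduce uniqueness to an estimate for the Laplace transform of $u$ on a small part of a half-plane. The use of the Laplace transform in uniqueness problems is classical, see \cite{Ly}, and uniqueness classes for equations with growing coefficients in one space variable were studied in \cite{Zh}. Sections 4 and 5 contain the uniqueness proofs. Theorem \ref{thm sharp} is proved in Section 6, and Theorem \ref{thm conservation} in Section 7.

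\section{Construction of test functions}

We write $\pair fg=\int_Mfg$, without complex conjugation, and $\norm\cdot_q$ for the norm of $L^q(M)$. The constants $C,c>0$ may change from line to line.

\subsection{Cutting off the heat semigroup}
For $k\in L^1(\R)$ let
\[
\W[k]=\int_\R k(y)\cos(y\sqrt{-\Delta})\,dy.
\]
This operator has norm at most $\norm k_{L^1}$ on $L^2(M)$. It commutes with $\Delta$, and $\Delta\W[k]=\W[k'']$. For $\varphi\in C_c^\infty(M)$ the wave $\cos(y\sqrt{-\Delta})\varphi$ is smooth on $M\times\R$. Since $M$ is complete, it is supported within distance $|y|$ of the support of $\varphi$; see \cite{CGT}. Thus $\W[k]$ maps $C_c^\infty(B_R)$ to $C_c^\infty(B_{R+\ell})$ if $k$ is supported in $[-\ell,\ell]$.

Fix an even $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac12,\frac12]$, and put $\chi_\ell(y)=\chi(y/\ell)$. For complex $s$ with $|\arg s|\le\pi/4$ we have $P_s=\W[g_s]$, where $g_s(y)=(4\pi s)^{-1/2}e^{-y^2/4s}$. Define
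\[
P_s^\ell=\W[\chi_\ell g_s],\qquad P_0^\ell=I.
\]
For $\varphi\in C_c^\infty(B_R)$, the map $s\mapsto P_s^\ell\varphi\in C_c^\infty(B_{R+\ell})$ is continuous up to $s=0$. For real $s$, the operator $P_s^\ell$ is a contraction of $L^2(M)$.

\begin{lem}\label{lem cutoff}
There is a universal constant $C$ such that, for $\ell\ge1$, $|\arg s|\le\pi/4$ and $\varphi\in C_c^\infty(M)$,
\[
\norm{(\partial_s-\Delta)P_s^\ell\varphi}_2+\norm{(P_s-P_s^\ell)\varphi}_2\le Ce^{-\ell^2/(30|s|)}\norm\varphi_2.
\]
\end{lem}

\begin{proof}
The two operators are $-\W[\chi_\ell''g_s+2\chi_\ell'g_s']$ and $\W[(1-\chi_\ell)g_s]$. Both functions in brackets vanish for $|y|\le\ell/2$, and $|e^{-y^2/4s}|\le e^{-y^2/(4\sqrt2|s|)}$. With $X=\ell^2/|s|$, their $L^1$ norms are therefore at most $C(1+X)^{3/2}e^{-X/23}$.
\end{proof}

\subsection{Approximate heat flows with compact support}
Let $1\le q\le\infty$, and let $\Lambda:[1,\infty)\to[1,\infty)$ be a nondecreasing function such that
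\begin{equation}\label{embedding}
\norm f_q\le e^{\Lambda(r)}\norm{(1-\Delta)^nf}_2,\qquad f\in C_c^\infty(B_r),\quad r\ge1.
\end{equation}
The main case is $q=1$, $\Lambda=L$, where \eqref{embedding} follows from the Cauchy--Schwarz inequality on every manifold.

\begin{lem}\label{lem flow}
Let $\varphi\in C_c^\infty(B_{2^{k_0}})$, where $k_0\ge0$ is an integer. Let $a\ge1$ and
\[
0<S\le\frac1{360}\int_{2^{k_0+1}}^R\frac{r\,dr}{a+\Lambda(r)}.
\]
Then there is a continuous, piecewise smooth curve $\varphi_s\in C_c^\infty(B_R)$, $0\le s\le S$, with $\varphi_0=\varphi$, such that $\eta_s=(\partial_s-\Delta)\varphi_s$ and $\varphi_s$ satisfy
\[
\norm{\Delta^j\eta_s}_q\le Ce^{-2a},\qquad\norm{\Delta^j\varphi_s}_q\le C(1+s),\qquad j=0,1.
\]
The constant $C$ does not depend on $a$, $R$ or $S$.
\end{lem}

\begin{proof}
Let $2^K\le R<2^{K+1}$. For $k_0\le k<K$ put
\[
s_k=\frac{4^k}{60(a+\Lambda(2^{k+1}))}\ge\frac1{360}\int_{2^{k+1}}^{2^{k+2}}\frac{r\,dr}{a+\Lambda(r)},
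\]
and let $S_{k_0}=0$, $S_{k+1}=S_k+s_k$. Then $S_K\ge S$. Define inductively
\[
\varphi_s=P^{2^k}_{s-S_k}\varphi_{S_k},\qquad S_k\le s\le S_{k+1}.
\]
On this interval $\varphi_s$ is supported in $B_{2^{k+1}}\subset B_R$. The operators used are $L^2$ contractions commuting with $\Delta$. Hence \eqref{embedding} and Lemma \ref{lem cutoff} give
\[
\norm{\Delta^j\eta_s}_q\le Ce^{\Lambda(2^{k+1})}e^{-4^k/(30s_k)}\norm{(1-\Delta)^n\Delta^j\varphi}_2\le Ce^{-2a}.
\]
The other estimate follows from Duhamel's formula
\[
\Delta^j\varphi_s=P_s\Delta^j\varphi+\int_0^sP_{s-s'}\Delta^j\eta_{s'}\,ds',
\]
because $P_s$ is a contraction of $L^q(M)$.
\end{proof}

Approximate heat flows give approximate resolvents. For any curve $\varphi_s$ as above, integration of $\partial_s(e^{-zs}\varphi_s)$ shows that
\begin{equation}\label{resolvent}
\psi=\int_0^Se^{-zs}\varphi_s\,ds\quad\text{satisfies}\quad
\varphi-(z-\Delta)\psi=e^{-zS}\varphi_S-\int_0^Se^{-zs}\eta_s\,ds.
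\end{equation}
The same identity holds for $\varphi_s=P_s^\ell\varphi$ along a complex segment $[0,S]$.

\section{The Laplace transform and a vanishing criterion}

Completeness of $M$ is not used in this section.

\subsection{A Phragm\'en--Lindel\"of lemma}
Let $\Pi=\{\lambda=\alpha+i\beta:\alpha>0\}$. We call a subset of $\Pi$ \emph{thick} if it contains a Borel set $E$ with
\[
\int_{E\cap\{|\lambda|\ge1\}}\frac{d\alpha\,d\beta}{|\lambda|^2}=\infty.
\]
The next lemma is a form of Beurling's minimum principle \cite{Be}.

\begin{lem}\label{lem PL}
Let $g$ be holomorphic in $\Pi$ and $\tau>0$. Suppose that $|g|\le e^{\tau\alpha}$ in $\Pi$, and $|g|\le e^{\tau\alpha/2}$ on a thick set $E$. Then $|g|\le2e^{\tau\alpha/2}$ in $\Pi$.
\end{lem}

\begin{proof}
We may take $E$ to be Borel. Let $f=\frac12e^{-\tau\lambda/2}g$, and suppose that $\{|f|>1\}$ has a component $D$. The closure of $D$ lies in $\Pi$ and $|f|=1$ on $\partial D$, so $D$ is unbounded. Let $\theta(\rho)$ and $\varepsilon(\rho)$ be the angular measures of $D$ and $E$ on the circle $|\lambda|=\rho$. The Carleman--Tsuji inequality \cite[Theorem III.68]{Ts} states that, for a fixed large $\rho_0$ and all large $R$,
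\[
\log\log\sup_{D\cap\{|\lambda|=R\}}|f|\ge\pi\int_{\rho_0}^{R/2}\frac{d\rho}{\rho\,\theta(\rho)}-C.
\]
The left side is at most $\log R+C$. Since $\theta\le\pi-\varepsilon$, we have $\pi/\theta\ge1+\varepsilon/\pi$. It follows that $\int^\infty\varepsilon(\rho)\,d\rho/\rho<\infty$, which contradicts thickness.
\end{proof}

\subsection{Factoring the transformed equation}
Let $u$ be a null solution of \eqref{poly} with $\sup_t\norm{u(t)}_{L^1(\Omega)}<\infty$ for each compact $\Omega$. Fix $\tau\in(0,T)$ and $\varphi\in C_c^\infty(M)$. From now on constants may depend on $u$, $\tau$ and $\varphi$. The function
\[
U(\lambda)=\int_0^\tau e^{\lambda(\tau-t)}u(t)\,dt
\]
satisfies $((-\Delta)^m+\lambda)U(\lambda)=-u(\tau)$ in the sense of distributions. Write $\lambda=-(-z)^m$. Then
\[
(-\Delta)^m+\lambda=(z-\Delta)Q_z,\qquad Q_z=(-1)^{m+1}\sum_{j=0}^{m-1}z^{m-1-j}\Delta^j.
\]
We study the entire function
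\[
G(z)=\pair{U(\lambda)}{Q_z\varphi}.
\]
For any $\psi\in C_c^\infty(M)$, the factorization gives
\begin{equation}\label{duality}
G(z)=-\pair{u(\tau)}\psi+\pair{U(\lambda)}{Q_z\zeta},\qquad\text{where}\quad\zeta=\varphi-(z-\Delta)\psi.
\end{equation}
The set $\{z:\re\lambda>0\}$ consists of $m$ open sectors of angle $\pi/m$. Each is mapped conformally onto $\Pi$, so on each of them we can regard $z$ as a function of $\lambda$.

\begin{lem}[Vanishing criterion]\label{lem criterion}
Suppose that for every $\tau$, every $\varphi$ and each of the $m$ sectors, there is a constant $C$ such that
\begin{equation}\label{goal}
|G(z)|\le C|1+\lambda|^2e^{\tau\alpha/2}
\end{equation}
on a thick set of $\lambda=\alpha+i\beta$. Then $u=0$ on $M\times(0,T/2]$.
\end{lem}

\begin{proof}
The definition of $G$ gives $|G(z)|\le C|1+\lambda|e^{\tau\alpha}$ in each sector. We apply Lemma \ref{lem PL} to a constant multiple of $G(z)/(1+\lambda)^2$, and find that \eqref{goal} holds throughout each sector. Summing over the $m$ roots $z$ belonging to a given $\lambda$, we have $\sum zQ_z=m\lambda$, and so
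\[
m\lambda\pair{U(\lambda)}\varphi=\sum zG(z).
\]
Hence the entire function $\pair{U(\lambda)}\varphi=\int_0^\tau e^{\lambda s}\pair{u(\tau-s)}\varphi\,ds$ is bounded by $C|1+\lambda|^2e^{\tau\alpha/2}$ for $\alpha\ge0$. It is clearly bounded for $\alpha\le0$. By the Paley--Wiener--Schwartz theorem, $\pair{u(\tau-s)}\varphi=0$ for $\tau/2<s<\tau$. Since $\tau$ and $\varphi$ are arbitrary, the lemma follows.
\end{proof}

In each application below, the hypotheses on $u$ pass to $u(\cdot,T/2+\cdot)$. Iterating the lemma then gives $u\equiv0$ on $M\times(0,T)$. So it will always suffice to prove \eqref{goal} on a thick set.

\section{Uniqueness for the biharmonic heat equation and corollaries}

In this section $m=2$, so $\lambda=-z^2$ and $Q_z=-(z+\Delta)$. The two sectors are $\pi/4<\pm\arg z<3\pi/4$. Half of each sector, corresponding to one sign of $\beta$, lies in $\{\re z>0\}$. In that half,
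\begin{equation}\label{re z}
\re z\ge|\lambda|^{1/2}\sin\tfrac\pi8\ge\tfrac13|\beta|^{1/2}\qquad\text{if }|\beta|\ge\alpha.
\end{equation}

\subsection{Stochastically complete manifolds}
Recall that $M$ is stochastically complete if and only if bounded solutions of the heat equation on finite time intervals are unique \cite{G1999}. On such a manifold,
\begin{equation}\label{eigen}
P_sv=e^{zs}v\qquad\text{whenever $v$ is bounded and }\Delta v=zv.
\end{equation}
In particular $v=0$ if $\re z>0$. The following result shows the mechanism in its simplest form.

\begin{prop}\label{prop sc}
Let $M$ be stochastically complete, but not necessarily complete. If $u$ is a null solution of \eqref{bi} and both $u$ and $\Delta u$ are bounded, then $u\equiv0$.
\end{prop}

\begin{proof}
The function $Y=Q_zU(\lambda)$ is bounded, and $(z-\Delta)Y=-u(\tau)$. If $\re z>0$, then \eqref{eigen} forces $Y=-\int_0^\infty e^{-zs}P_su(\tau)\,ds$. Hence $G(z)=\pair Y\varphi$ is bounded for $\re z\ge1$. By \eqref{re z} this gives a thick set in each sector, and Lemma \ref{lem criterion} applies.
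\end{proof}

\subsection{Proof of uniqueness}
We prove an $L^p$ version of Theorem \ref{thm class}.

\begin{thm}\label{thm Lp}
Let $1\le p\le\infty$ and $1/p+1/q=1$. Suppose that \eqref{embedding} holds, and that \eqref{sigma test} holds with $\Lambda$ in place of $L$. If $u$ is a null solution of \eqref{bi} with $\norm{u(t)}_{L^p(B_r)}\le e^{\Theta(r)}$ for all $t\in(0,T)$ and $r\ge1$, then $u\equiv0$.
\end{thm}

\begin{proof}
\textbf{Step 1: a thick set.}
Put $\tilde\sigma(a)=\min\{\sigma(a),\sqrt a\}$, and note that $a\sigma(a)$ is nondecreasing. If $\sigma(a_i)\ge\sqrt{a_i}$ along a sequence $a_i\to\infty$, then $\tilde\sigma\ge\sqrt{a_i}/2$ on $[a_i,2a_i]$. Otherwise $\sigma$ is locally bounded and $\tilde\sigma=\sigma$ for large $a$. In both cases $\int_1^\infty\tilde\sigma^2a^{-2}da=\infty$.

Fix $\tau$ and $\varphi\in C_c^\infty(B_{2^{k_0}})$, and let $\mathcal A=\{a\ge1:\tilde\sigma(a)\ge4^{k_0+2}\}$. The integral over $\mathcal A$ still diverges. Fix one of the two sectors and a large constant $C_0$. Let $E$ be the set of $\lambda=\alpha+i\beta$ such that
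\[
a:=\tau\alpha/2\in\mathcal A,\qquad|\beta|\ge C_0\,a^2/\tilde\sigma(a)^2,\qquad\re z>0.
\]
On $E$ we have $|\beta|\ge C_0a\ge\alpha$. Therefore
\[
\int_E\frac{d\alpha\,d\beta}{|\lambda|^2}\ge c\int_{\mathcal A}\frac{\tilde\sigma(a)^2}{a^2}\,da=\infty,
\]
and $E$ is thick.

\textbf{Step 2: the estimate on $E$.}
Let $\lambda\in E$. Choose $R$ with $\Theta(R)\le a$ and $\int_1^Rr(a+\Lambda)^{-1}dr\ge\tilde\sigma(a)/2$. The part of this integral over $[1,2^{k_0+1}]$ is at most $4^{k_0+1}\le\tilde\sigma(a)/4$. So Lemma \ref{lem flow} applies with $S=\tilde\sigma(a)/1440$. If $C_0$ is large enough, \eqref{re z} gives
\[
\re z\ge2,\qquad S\re z\ge4a.
\]
Define $\psi\in C_c^\infty(B_R)$ by \eqref{resolvent}. Then $\norm\psi_q\le C$, and $\zeta=\varphi-(z-\Delta)\psi$ satisfies
\[
\norm\zeta_q+\norm{\Delta\zeta}_q\le C(1+S)e^{-S\re z}+Ce^{-2a}\le Ce^{-2a}.
\]
On the other hand, $\norm{u(\tau)}_{L^p(B_R)}\le e^a$ and $\norm{U(\lambda)}_{L^p(B_R)}\le\tau e^{a+\tau\alpha}=\tau e^{3a}$. By \eqref{duality},
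\[
|G(z)|\le C|z|e^a=C|z|e^{\tau\alpha/2}.
\]
This proves \eqref{goal} on $E$, and Lemma \ref{lem criterion} completes the proof.
\end{proof}

Theorem \ref{thm class} is the case $p=\infty$, $\Lambda=L$. For Theorem \ref{thm bounded} with $m=2$, normalize $u$ and take $\Theta=1$. Then $\sigma(a)=\infty$ for all $a\ge1$.

\subsection{$L^p$ solutions under a quadratic Ricci bound}

\begin{proof}[Proof of Corollary \ref{cor Li}]
It suffices to prove \eqref{embedding} with $\Lambda(r)=Cr^2$, for then $\sigma\equiv\infty$ when $\Theta=1$. By H\"older's inequality we need only consider $q=1$ and $q=\infty$. The case $q=1$ follows from volume comparison.

Let $p_s$ be the heat kernel, $x\in B_r$ with $r\geq1$, and $s\le r^{-2}$. On $B(x,2r)\supset B_1$ we have $Ric\ge-Cr^2$. The local Harnack inequality of Li and Yau \cite{LY} and volume comparison give
\[
p_s(x,x)\le\frac C{\Vol B(x,\sqrt s)}\le e^{Cr^2}s^{-n/2}.
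\]
Since $p_s(x,x)$ is nonincreasing in $s$, the squared $L^2$ norm of the kernel of $(1-\Delta)^{-n}$ at $x$ is
\[
\frac1{(2n-1)!}\int_0^\infty s^{2n-1}e^{-s}p_s(x,x)\,ds\le e^{Cr^2}.
\]
This gives the case $q=\infty$.
\end{proof}

\section{Uniqueness for equations of higher order}

\subsection{The $L^2$ uniqueness class}

\begin{proof}[Proof of Theorem \ref{thm L2}]
\textbf{Step 1: removing the weight.}
We may take $N$ to be an integer. For $\varphi\in C_c^\infty(B_r)$ with $\norm\varphi_2=1$, let
\[
v(y,t)=\pair{u(t)}{\cos(y\sqrt{-\Delta})\varphi}\quad\text{for }t>0,\qquad v(y,t)=0\quad\text{for }t\le0.
\]
By the Banach--Steinhaus theorem, $v$ is continuous across $t=0$. So $\mathcal Pv=0$ in the sense of distributions on $\R\times(-\infty,T)$, where $\mathcal P=\partial_t+(-\partial_y^2)^m$. It follows that $\mathcal P^N(t^Nv)=N!\,v$ and $\mathcal P^{N+1}(t^Nv)=0$. The interior estimate for the hypoelliptic operator $\mathcal P^{N+1}$ now gives, for $0<t\le T'<T$,
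\[
|v(0,t)|\le C\norm{t^Nv}_{L^2((-1,1)\times(-1,T))}\le Ce^{\Theta(r+1)},
\]
with $C$ independent of $\varphi$ and $r$. Thus $\norm{u(t)}_{L^2(B_r)}\le Ce^{\Theta(r+1)}$. After normalizing $u$, shifting $\Theta$ and replacing $T$ by $T'$, we may assume that $\norm{u(t)}_{L^2(B_r)}\le e^{\Theta(r)}$ for all $t$ and $r$.

\textbf{Step 2: the estimate on a thick set.}
For $a\ge\Theta(1)$ put
\[
R(a)=\min\big\{a^{1-1/2m},\ \sup\{r:\Theta(r)\le a\}\big\}.
\]
This function is nondecreasing and unbounded, and $\int^\infty(R(a)/a)^{2m}da=\infty$. Indeed, if the first entry gives the minimum along a sequence $a_i\to\infty$, each interval $[a_i,2a_i]$ contributes at least $4^{-m}$. Otherwise the divergence follows from the hypothesis on $\Theta$ by Fubini's theorem.

Let $E$ be the set of $\lambda$ for which $a=\tau\alpha/2$ is large and $|\beta|\ge C_0(a/R(a))^{2m}$. As in the proof of Theorem \ref{thm Lp}, $E$ is thick. Each sector lies in $|\arg z|<\pi-\pi/2m$, so $\re\sqrt z\ge c|\lambda|^{1/2m}$ there. For $\lambda\in E$ let
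\[
\ell=R(a)/2,\qquad k(y)=\frac{e^{-\sqrt z|y|}}{2\sqrt z},\qquad\psi=\W[\chi_\ell k]\varphi.
\]
Since $a$ is large, $\psi$ is supported in $B_{3\ell/2}$, and $\Theta(3\ell/2)\le a$. We have $\norm\psi_2\le C$. From $(z-\partial_y^2)k=\delta_0$ we get $\zeta=\W[\chi_\ell''k+2\chi_\ell'k']\varphi$. Hence, if $C_0$ is large,
\[
\norm{Q_z\zeta}_2\le C|\lambda|e^{-\ell\re\sqrt z/2}\le C|\lambda|e^{-2a}.
\]
Now \eqref{duality} gives $|G(z)|\le C|\lambda|e^a$, which is \eqref{goal}.
\end{proof}

Theorem \ref{thm bounded} for $m\ge4$ follows by taking $\Theta=L$.

\subsection{The sixth order equation}
For $m=3$ we have $\lambda=z^3$. The sectors are $|\arg z|<\pi/6$ and $\pi/2<\pm\arg z<5\pi/6$. The last two only touch the right half-plane, and we reach into them by using complex times. We need the theorem of Liskevich and Perel'muter \cite{LP}: for $1<q<\infty$,
\begin{equation}\label{LP}
\norm{P_sf}_q\le\norm f_q\qquad\text{if }|\arg s|<\arccos|1-2/q|.
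\end{equation}

\begin{proof}[Proof of Theorem \ref{thm bounded} for $m=3$]
Replace $L(r)$ by $\max\{L(r),r^{6/5}\}$. The integral in \eqref{tests} still diverges, since each $r\geq2$ with $L(r)\le r^{6/5}$ makes $[r/2,r]$ contribute a fixed amount. Fix $\tau$ and $\varphi$, and consider only those $k\geq1$ for which $\varphi\in C_c^\infty(B_{2^{k-1}})$. Put
\[
L_k=L(2^k),\qquad\mu_k=(c_14^k/L_k)^{1/2},\qquad c_1=\min\{(720\tau)^{-1},\tau^{-2/3}\}.
\]
Then $\tau\mu_k^3\le L_k$, and the hypothesis implies $\sum\mu_k^3/L_k=\infty$. As $\mu_k^3/L_k=\mu_k^54^{-k}/c_1$, we conclude that
\begin{equation}\label{sum}
\sup_k\mu_k=\infty,\qquad\sum_{\mu_k\ge2}\mu_k^3/L_k=\infty.
\end{equation}

\textbf{Step 1: an estimate for $G$.}
Let $z$ lie in one of the sectors, with $\mu=|z|\in[1,\mu_k]$. Let $|\theta|\le1/4$ and $S=3\tau\mu^2e^{-i\theta}$, and suppose that
\begin{equation}\label{rotation}
\re(zS)\ge\tau\alpha.
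\end{equation}
On the segment $[0,S]$ take $\varphi_s=P_s^\ell\varphi\in C_c^\infty(B_{2^k})$, with $\ell=2^{k-1}$. We have $\ell^2/(30|S|)\ge2L_k$ and $L_k\ge\tau\alpha$. By Lemma \ref{lem cutoff} and the Cauchy--Schwarz inequality, for $j\le2$,
\[
\norm{\Delta^j\eta_s}_1\le Ce^{-\tau\alpha},\qquad
\norm{\Delta^j\varphi_s}_1\le C+\norm{P_s\Delta^j\varphi}_{L^1(B_{2^k})}\le Ce^{\theta^2L_k}.
\]
The last step uses H\"older's inequality and \eqref{LP} with $1-1/q=\theta^2$, or the $L^1$ contraction property if $\theta=0$. Since $u$ is bounded, \eqref{resolvent}, \eqref{duality} and \eqref{rotation} give
\begin{equation}\label{G3}
|G(z)|\le C\mu^4e^{\theta^2L_k},
\end{equation}
with $C$ independent of $k$, $z$ and $\theta$.

\textbf{Step 2: thick sets.}
In the sector $|\arg z|<\pi/6$, condition \eqref{rotation} holds with $\theta=0$. By \eqref{sum} we obtain \eqref{goal} for all $|z|\ge1$ in this sector.

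In the other two sectors let
\[
\arg z=\pm(\pi/2+\delta),\qquad0<\delta\le\frac{\tau\mu^3}{8L_k}\le\frac18,\qquad\theta=\pm2\delta.
\]
Then $\alpha=\mu^3\sin3\delta\geq\mu^3\delta$, and $\re(zS)=3\tau\mu^3\sin\delta\ge\tau\alpha$. Also $\theta^2L_k\le\tau\mu^3\delta/2\le\tau\alpha/2$. So \eqref{G3} implies \eqref{goal} on an arc of the circle $|\lambda|=\mu^3$ whose angle is at least
\[
\varepsilon(\mu)=\frac{\tau\mu^3}8\sup\{1/L_k:\mu\le\mu_k\le2\mu\},
\]
where $\sup\emptyset=0$. For the indices $k$ occurring here, $1/L_k$ is comparable to $\mu^24^{-k}$. The supremum is therefore comparable to the sum, and \eqref{sum} gives
\[
\int_1^\infty\varepsilon(\mu)\frac{d\mu}\mu\ge c\sum_{\mu_k\ge2}\frac1{L_k}\int_{\mu_k/2}^{\mu_k}\mu^2\,d\mu=\infty.
\]
Thus \eqref{goal} holds on a thick set in each sector.
\end{proof}

\section{Nonuniqueness on model manifolds}

We construct null solutions by superposing radial eigenfunctions. This is a Laplace transform version of the classical examples of Tychonoff and T\"acklind. For related constructions for the heat equation on models, see \cite{GMP}.

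\subsection{Radial eigenfunctions}
Let $M$ be a model. Define
\begin{equation}\label{series}
q_0=1,\qquad q_{j+1}(r)=\int_0^r\frac1{A(\rho)}\int_0^\rho A(s)q_j(s)\,ds\,d\rho,\qquad v_z=\sum_{j\ge0}z^jq_j.
\end{equation}
Since $A$ is nondecreasing, $0\le q_j\le r^{2j}/(2j)!$. So $v_z$ is entire in $z$, and it is a smooth radial solution of
\[
\Delta v_z=v_z''+hv_z'=zv_z,\qquad v_z(o)=1.
\]
With $\mu=|z|$ we have $|v_z|\le v_\mu$ and $|v_z'|\le v_\mu'$. The function $w=v_\mu'/v_\mu\ge0$ satisfies
\begin{equation}\label{riccati}
w'+w^2+hw=\mu,\qquad w(0)=0.
\end{equation}
Hence $w\le\sqrt\mu$, and
\begin{equation}\label{crude}
|v_z(r)|\le e^{\sqrt\mu\,r},\qquad|v_z'(r)|\le\sqrt\mu\,e^{\sqrt\mu\,r}.
\end{equation}

\begin{lem}\label{lem ode}
Suppose that $h\to\infty$, and that $h\ge1$ and $0\le h'\le1$ on $[r_0,\infty)$. Let $\mu=|z|\ge1$ and $\re z\le-\varepsilon\mu$, where $0\le\varepsilon\le1$. Put $r_1=\min\{r\ge r_0:h(r)^2\ge4\mu\}$. Then
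\[
\log\norm{v_z}_\infty\le2+\sqrt\mu\,r_1+4\mu^2\int_{\{r\ge r_1:\ \varepsilon h^2\le4\mu\}}\frac{dr}{h^3}.
\]
\end{lem}

\begin{proof}
For $r\le r_1$ use \eqref{crude}. For $r\ge r_1$ put $X=v_z'/h$ and $Y=v_z+X$. Then
\[
Y'=\frac zh(Y-X)-\frac{h'}hX,\qquad X'=Y'-hX,
\]
so that, almost everywhere,
\[
|Y|'\le\frac{\re z}h|Y|+\frac{2\mu}h|X|,\qquad|X|'\le\frac\mu h|Y|+\Big(\frac\mu h-h\Big)|X|.
\]
The function $\gamma=4\mu/h^2\le1$ is nonincreasing. Therefore $\mathcal N=|Y|+\gamma|X|$ satisfies
\[
\mathcal N'\le\frac{\re z+\gamma\mu}h|Y|-\frac\mu h|X|\le\frac{\re z+\gamma\mu}h\mathcal N\le\frac{(\gamma-\varepsilon)\mu}h\mathcal N.
\]
By \eqref{crude}, $\mathcal N(r_1)\le2e^{\sqrt\mu r_1}$ and $|X(r_1)|\le\frac12e^{\sqrt\mu r_1}$. So $|Y|\le\mathcal N\le2e^{\sqrt\mu r_1+I}$, where $I$ is the last term in the statement. Finally $|X|'\le\frac h4(|Y|-3|X|)$, so $|X|$ obeys the same bound. The lemma follows because $v_z=Y-X$.
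\end{proof}

\subsection{Construction of null solutions}
For $\re\lambda\ge0$ we use the root
\[
z(\lambda)=-e^{-i\pi/m}\lambda^{1/m}
\]
of $\lambda=-(-z)^m$.

\begin{lem}\label{lem construct}
Let $\omega\ge0$ be nondecreasing on $[1,\infty)$, with $\int_1^\infty\omega(\rho)\rho^{-2}d\rho<\infty$. Let $\delta:[1,\infty)\to[0,\frac12]$ be Lipschitz, with $|\delta'(\rho)|\le1/\rho$ and $\rho\delta(\rho)\le\omega(\rho)$. Put
\[
\mathcal D=\{\lambda:\ |\lambda|\ge1,\ |\arg\lambda|\le\pi/2-\delta(|\lambda|)\}.
\]
Suppose that $|v_{z(\lambda)}|\le e^{\Theta(r)+\omega(|\lambda|)}$ on $B_r$ for all $r\ge1$ and $\lambda\in\mathcal D$. Then for every $T$, equation \eqref{poly} has a nonzero null solution satisfying \eqref{class}.
\end{lem}

\begin{proof}
Set $\omega=0$ on $[0,1)$ and $\Omega(\rho)=(T+1)\omega(\rho)+\rho^{1/2}$. Let $\Phi$ be holomorphic in $\Pi$, with real part equal to the Poisson integral of $2\Omega(|\beta|)$. The set $\{i\beta':|\beta'|\ge|\lambda|\}$ has harmonic measure $1/2$ at $\lambda$. Therefore $H(\lambda)=e^{-\Phi(\lambda+1)}$ satisfies
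\[
|H(\lambda)|\le e^{-\Omega(|\lambda|)}\qquad\text{for }\re\lambda\ge0.
\]
By dominated convergence in the Poisson integral, $\log|H(\alpha)|=o(\alpha)$ as $\alpha\to+\infty$. Define
\[
u(x,t)=\frac1{2\pi i}\int_{\partial\mathcal D}e^{\lambda t}H(\lambda)v_{z(\lambda)}(x)\,d\lambda,\qquad t<T,
\]
with the contour oriented upwards. On $\partial\mathcal D$ we have $0\leq\re\lambda\le1+\omega(|\lambda|)$, so $|u|\le Ce^{\Theta(r)}$ on $B_r$. By \eqref{crude} and interior elliptic estimates we may differentiate under the integral. Thus $u$ is a smooth solution of \eqref{poly}. For $t\le0$ we close the contour in $\mathcal D$ and obtain $u=0$.

At $x=o$ the contour can be moved to the imaginary axis. So $u(o,\cdot)$ agrees on $(0,T)$ with a bounded function whose Laplace transform is $H$. If it vanished on $(0,T)$, we would have $|H(\alpha)|\le Ce^{-T\alpha}$ for large $\alpha$, which is false. A constant multiple of the real or imaginary part of $u$ is the required solution.
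\end{proof}

\subsection{Proof of sharpness}

\begin{proof}[Proof of Theorem \ref{thm sharp} (i)]
Let $\mu\ge1$, and let $J_k=\int_{2^k}^{2^{k+1}}w\,dr$ for $k\ge1$. Integrating \eqref{riccati} and using $0\le w\le\sqrt\mu$, we get $\int_{2^k}^{2^{k+1}}(1+h)w\,dr\le3\mu2^k$. Together with \eqref{regular}, this gives
\[
J_k\le\min\{\sqrt\mu\,2^k,\ C\mu4^k/L(2^k)\}.
\]
Let $R\ge1$ and $a=\Theta(R)$, and consider the $k\ge1$ with $2^k\le R$. If some of them satisfy $L(2^k)\le a$, let $k_1$ be the largest. Then
\[
\sum_{k\le k_1}J_k\le2\sqrt\mu\,2^{k_1}\le\frac a2+\frac{2\mu4^{k_1}}a\le\frac a2+\frac{4\mu4^{k_1}}{a+L(2^{k_1})}.
\]
For the other $k$ we have $J_k\le C\mu4^k/(a+L(2^k))$. We compare each of these fractions with the integral of $r/(a+L(r))$ over $[2^{k-1},2^k]$, and obtain
\[
\log v_\mu(R)\le2\sqrt\mu+a/2+C_1\mu\sigma(a).
\]
If $2^{j-1}\le a\le2^j$, then $\sigma(a)\le2\sigma(2^j)$. Hence $\log v_\mu(R)\le\Theta(R)+\omega(\mu^2)$, where
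\[
\omega(\mu^2)=2\sqrt\mu+\sum_{j\ge1}\big(2C_1\mu\sigma(2^j)-2^{j-2}\big)_+.
\]
For $c,d>0$ one has $\int_0^\infty(c\mu-d)_+\mu^{-3}d\mu=c^2/(2d)$. Also $\sigma\ge\sigma(2^j)/2$ on $[2^j,2^{j+1}]$. Therefore
\[
\int_1^\infty\frac{\omega(\rho)}{\rho^2}\,d\rho\le C+C\sum_{j\ge1}\frac{\sigma(2^j)^2}{2^j}\le C+C\int_1^\infty\frac{\sigma(a)^2}{a^2}\,da<\infty.
\]
Since $|v_z|\le v_{|z|}(R)$ on $B_R$, Lemma \ref{lem construct} applies with $m=2$ and $\delta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm sharp} (ii)]
Condition \eqref{regular} holds. For $m=2$ we apply part (i) with $\Theta=1$, for which $\sigma$ is bounded.

Let $m\ge3$. The failure of \eqref{tests} forces $h\to\infty$. So we can choose $r_0\geq1$ as in Lemma \ref{lem ode}, and $L\le Crh$ on $[r_0,\infty)$. For $\lambda\in\mathcal D$ and $\mu=|\lambda|^{1/m}$,
\begin{equation}\label{angle}
\re z(\lambda)\le-\mu\cos\frac{3\pi/2-\delta(|\lambda|)}m.
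\end{equation}
Define
\[
\omega_0(\mu^m)=2+\sqrt\mu\,\big(r_0+|\{r\ge r_0:h^2\le12\mu\}|\big).
\]
By Fubini's theorem,
\begin{equation}\label{omega0}
\int_1^\infty\frac{\omega_0(\rho)}{\rho^2}\,d\rho\le C+C\int_{r_0}^\infty h^{1-2m}\,dr.
\end{equation}

\textbf{The case $m\ge4$.}
The right side of \eqref{omega0} is finite. Take $\delta=0$. By \eqref{angle}, Lemma \ref{lem ode} applies with $\varepsilon=1/3$, and it gives $\log\norm{v_{z(\lambda)}}_\infty\le\omega_0(|\lambda|)$. Now use Lemma \ref{lem construct} with $\Theta=1$.

\textbf{The case $m=3$.}
Here the contour has to be bent. For $j\ge0$ let
\[
l_j=|\{r\ge r_0:2^j\le h<2^{j+1}\}|,\qquad d_j=(2^{-5j}l_j)^{1/2}.
\]
Since $h$ is monotone, $\sqrt{l_j}\le\sqrt{r_0}+\int_{\{r\ge r_0:\,h<2^{j+1}\}}r^{-1/2}dr$. Hence
\[
\sum_jd_j\le C+C\int_{r_0}^\infty r^{-1/2}h^{-5/2}\,dr\le C+C\int_1^\infty\frac{r^2\,dr}{L^{5/2}}<\infty.
\]
Increasing $r_0$, we may assume that $\sum d_j\le1/64$. Also $\int_{r_0}^\infty h^{-5}dr\le\sum d_j^2$, so \eqref{omega0} is finite. Put
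\[
D(\mu)=\sum_j\min\Big\{\frac{4^jd_j^2}\mu,\ \frac\mu{4^j}\Big\},\qquad\delta(\mu^3)=32D(\mu).
\]
The $j$th term is at most $d_j$, and its integral against $d\mu/\mu$ is $2d_j$. Thus $0<\delta\le\frac12$ and $\int_1^\infty\delta(\rho)\,d\rho/\rho<\infty$. Moreover $|\delta'|\le\delta/\rho$, and $\rho\delta(\rho)$ is nondecreasing.

By \eqref{angle} and $\sin(\delta/3)\ge\delta/4$, Lemma \ref{lem ode} applies with $\varepsilon=8D(\mu)$. The integral in that lemma involves only those $j$ with $\mu/4^j\ge2D(\mu)$. For these $j$, the minimum in the definition of $D(\mu)$ must be its first entry. Summing over them, we bound the last term in the lemma by
\[
4\mu^2\sum2^{-3j}l_j=4\mu^3\sum\frac{4^jd_j^2}\mu\le4\mu^3D(\mu).
\]
So Lemma \ref{lem construct} applies with $\Theta=1$ and $\omega(\rho)=\omega_0(\rho)+\rho\delta(\rho)$.
\end{proof}

\section{The conservation law and the failure of $L^\infty$ estimates}

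\subsection{Proof of the conservation law}

\begin{proof}[Proof of Theorem \ref{thm conservation} (i)]
We have $e^{-t\Delta^2}=\W[k_t]$, where $k_t$ is the biharmonic heat kernel of $\R$. It has integral $1$ and satisfies the classical bounds
\[
|\partial_y^ik_t(y)|\le C_it^{-(1+i)/4}\exp(-c|y|^{4/3}t^{-1/3}).
\]
Use an even partition of unity with uniformly bounded derivatives to write $k_t=\sum_{j\ge0}k_{t,j}$, where $k_{t,j}$ is supported in $j-1<|y|<j+1$.

Fix $x$. By local elliptic regularity, $|f(x)|\le C_x\norm{(1-\Delta)^nf}_2$. So the functional $f\mapsto(\W[k_{t,j}]f)(x)$ is represented by a function $b_{t,j}\in L^2(M)$, supported in $B(x,j+1)$, and
\[
\norm{b_{t,j}}_2\le C_x\norm{(1-\partial_y^2)^nk_{t,j}}_{L^1(\R)}.
\]
For $j\ge2$ and $t\le T$, the right side is at most $C\exp(-cj^{4/3})$, with constants depending on $x$ and $T$. Since $L(r)=o(r^{4/3})$, the series $\sum_{j\ge2}\norm{b_{t,j}}_1$ converges uniformly for $t\le T$. As $b(x,\cdot,t)=\sum_jb_{t,j}$, this proves the first assertion.

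If $f\in C_c^\infty(M)$ equals $1$ on $B(x,j+2)$, then $(\cos(y\sqrt{-\Delta})f)(x)=1$ for $|y|\le j+1$, by finite propagation speed. Therefore $\int_Mb_{t,j}=\int_\R k_{t,j}$. Summing over $j$ gives the conservation law.
\end{proof}

\subsection{Models of faster volume growth}

\begin{proof}[Proof of Theorem \ref{thm conservation} (ii)]
Apply Lemma \ref{lem ode} with $z=i\mu$ and $\varepsilon=0$. It shows that $v=v_{i\mu}$ is bounded. Since $\Delta^2v=-\mu^2v$, the function $e^{\mu^2t}\re v$ is a nonzero solution of \eqref{bi}. Because $h^{-3}$ is monotone and integrable at infinity, $r=o(h(r)^3)$, and so $r_1=o(\mu^{3/2})$. Hence
\begin{equation}\label{small}
\log\norm{v_{i\mu}}_\infty=o(\mu^2)\qquad\text{as }\mu\to\infty.
\end{equation}

Suppose that $b(o,\cdot,\cdot)$ is integrable on $(M\setminus B_2)\times(0,T)$. Fix $t\in(0,T)$ such that $b_t=b(o,\cdot,t)$ is in $L^1(M)$. Let $J=(1-\Delta)^{-1}=\int_0^\infty e^{-s}P_s\,ds$, so that $\Delta J=J-1$. For $f\in C_c^\infty(M)$ the spectral theorem gives
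\begin{equation}\label{identity}
\pair{b_t}{J^2f}=J^2f(o)-\int_0^t\pair{b_s}{(J-1)^2f}\,ds.
\end{equation}
This identity extends to $f=v$. Indeed, let $f_k$ be cut-offs of $v$ along an exhaustion of $M$. Then $J^if_k\to J^iv$ boundedly and in $C^\infty_{loc}$ for $i\le2$. Split each pairing with a fixed cut-off function equal to $1$ on $B_2$. The outer part converges by dominated convergence. The inner part converges uniformly in $s$, since $|\pair{b_s}g|\le C\norm{(1-\Delta)^ng}_2$.

As $h'\le1$, we have $L(r)\le Cr^2$, so $M$ is stochastically complete. By \eqref{eigen}, $Jv=v/(1-i\mu)$. Thus \eqref{identity} becomes
\[
\pair{b_t}v=1+\mu^2\int_0^t\pair{b_s}v\,ds.
\]
This holds for every $t\in(0,T)$ with $b_t\in L^1(M)$, hence for almost every $t$. It follows that $e^{\mu^2t}=\pair{b_t}v\le\norm{b_t}_1\norm v_\infty$, which contradicts \eqref{small} as $\mu\to\infty$.
\end{proof}

\section*{Appendix}

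We construct a complete, stochastically complete manifold on which \eqref{bi} has a nonzero bounded null solution. So the volume test in Theorem \ref{thm bounded} cannot be replaced by stochastic completeness, and the hypothesis on $\Delta u$ in Proposition \ref{prop sc} cannot be dropped.

\textbf{Example.}
Choose a smooth even function $k>0$ on $\R$ such that $k=1-r^2/2$ near $0$ and $k'<0$ on $(0,\infty)$. We also require that there be disjoint intervals $[a_i,b_i]$, tending to $+\infty$, with
\[
k'=-1\ \text{ on }[a_i,b_i],\qquad k(a_i)\le1/2,\qquad k(b_i)=k(a_i)^2.
\]
Then $b_i-a_i<1$ and $k(r)\to0$ as $r\to\infty$. Let $N$ solve $N'/N=-1/k'$ on $(0,\infty)$, with $N=r$ near $0$. Extend $F=N'$ to a smooth positive even function. Since $Fk'=-N$ for $r>0$, we have $(Fk')'=-F$. Let $M=\R\times S^1\times S^1$, with the complete metric
\[
dr^2+k\,d\theta^2+F^2k^3\,d\vartheta^2.
\]
Its volume density is $A=Fk^2$.

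The even function $\rho(r)=\int_0^rA(s)^{-1}\big(\int_0^sA\big)\,ds$ satisfies $\Delta\rho=1$. For $s\in[a_i,b_i]$ we have $A=Nk^2\le eN(a_i)k^2$ and $\int_0^sA\ge k(a_i)^2N(a_i)$. Hence
\[
\rho(b_i)-\rho(a_i)\ge\frac{k(a_i)^2}e\Big(\frac1{k(b_i)}-\frac1{k(a_i)}\Big)\ge\frac1{2e}.
\]
So $1+\rho$ is a positive proper function with $\Delta(1+\rho)\le1+\rho$. By Khas'minskii's test \cite{G1999}, $M$ is stochastically complete.

For a function $w(r)$, the identity $(Fk')'=-F$ gives
\[
\Delta\Big(\frac wk\cos\theta\Big)=\frac{(Fw')'}{Fk}\cos\theta.
\]
Define $w_z=\sum z^jq_j$ as in \eqref{series}, with $F$ in place of $A$, so that $w_z$ is even and $(Fw_z')'=zFw_z$. Here $q_1=1-k$. For $r\geq0$, induction gives $q_j\le q_1^j/j!$ and $0\le q_j'\le q_{j-1}q_1'$. Therefore
\[
|w_z|\le e^{|z|},\qquad|w_z(r)-w_z(\infty)|\le|z|e^{|z|}k(r).
\]
It follows that
\[
Z_z=\frac{w_z(r)w_{-z}(\infty)-w_{-z}(r)w_z(\infty)}{k(r)}\cos\theta
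\]
satisfies $\Delta^2Z_z=z^2Z_z$ and $|Z_z|\le2|z|e^{2|z|}$. At $r=\theta=0$ it is an entire function of $z$ equal to $-2z+O(z^3)$, so it does not vanish identically. Now let
\[
u(\cdot,t)=\int_{\re\lambda=1}e^{\lambda t-\lambda^{3/4}}Z_{i\sqrt\lambda}\,d\lambda.
\]
This is a smooth solution of \eqref{bi} on $M\times\R$ with $|u|\le Ce^t$. Moving the contour to the right shows that $u=0$ for $t\le0$, and $u\not\equiv0$ by the injectivity of the Fourier transform. For large $T$, its real or imaginary part is a nonzero bounded null solution on $M\times(0,T)$.

\end{document}
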